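\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\title{L\'evy area from windings, by one martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Sauzedde: for almost every planar Brownian path, the average winding around the points of a Poisson process of large intensity converges in distribution to a Cauchy law centred at the L\'evy area. The proof consists in integrating the martingale $(B_t-z)^\lambda$ with respect to $z$. It requires no decomposition of the path and no prior information on the law of the windings.
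\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small \tableofcontents}

\section*{Introduction}

The signed area enclosed by a smooth planar loop $\gamma$ has two expressions. One is the line integral $\int_\gamma x\dd y$. The other is the integral over the plane of the winding number $\theta_\gamma(z)$ of $\gamma$ around $z$. The second expression can be sampled: if $\mathcal{P}(K)$ is a Poisson process with intensity $K\dd z$, then
\begin{equation}\label{eq:sum}
S_K=\frac1K\sum_{z\in\mathcal{P}(K)}\theta_\gamma(z)
\end{equation}
converges to the area as $K\to\infty$, by the law of large numbers.

For a Brownian path closed by its chord, the line integral survives as the L\'evy area, but the winding function is no longer integrable. Cauchy tails for Brownian windings go back to Spitzer \cite{spitzer}, and exact laws for the winding around one point were computed by Yor \cite{yor80}. Werner proved that the set of points with winding $N$ has an area equivalent in $L^2$ to $\frac{1}{2\pi N^2}$ \cite{werner94}. He also recovered the L\'evy area as a limit in probability of integrals of regularised winding functions \cite{werner95}. The behaviour of \eqref{eq:sum} for a fixed path was found by Sauzedde, and it is the main result of \cite{LAWA}. We write $C(p,\sigma)$ for the Cauchy law with position $p$ and scale $\sigma$, whose characteristic function is $u\mapsto e^{ipu-\sigma|u|}$.

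\begin{theorem}[Sauzedde]\label{th:main}
Let $B=(X,Y):[0,1]\to\R^2$ be a Brownian motion defined on $(\Omega,\mathcal{F},\mathbb{P})$, and let $\gamma$ be the loop formed by $B$ and the segment from $B_1$ to $B_0$. Let the Poisson processes $\mathcal{P}(K)$ be defined on another space $(\Omega',\mathcal{F}',\mathbb{P}')$. Then, $\mathbb{P}$-almost surely, the law of $S_K$ under $\mathbb{P}'$ converges weakly as $K\to\infty$ to $C(\A,\frac12)$, where
\[
\A=\int_0^1X\dd Y-\frac{X_0+X_1}{2}(Y_1-Y_0)
\]
and the integral is an It\^o integral.
\end{theorem}

The proof in \cite{LAWA} starts from the area of the set of points with winding at least $N$. Its mean is estimated with an exact formula for the law of the winding and with Werner's theorem. Its variance is estimated by cutting the path into pieces, bounding their joint windings at several points, and iterating. A maximal inequality then gives almost sure asymptotics, and the position parameter is identified by a separate dyadic approximation. The weighted extensions in \cite{BWE,green} build on these estimates, and we know of no other proof.

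We replace all these steps by one application of It\^o's formula, to a small complex power $(B_t-z)^\lambda$, followed by an integration in $z$. Both parameters of the limit are then read from the identity
\[
\int_0^1\overline{B_t}\dd B_t=\tfrac12|B_1|^2-1+2i\A\qquad(B=X+iY,\ B_0=0).
\]
The imaginary part gives the position, and the It\^o correction $-1$ gives the scale.

The ingredients are classical. For smooth loops, Green's formula can be proved by integrating the Cauchy kernel in $z$ and using Fubini's theorem. Brownian windings have long been studied through $\int\mathrm{d}B_t/(B_t-z)$ and the associated exponential martingales; see \cite{yor77,yor80,RY}. The idea of regularising the winding before integrating in $z$ is in \cite{werner95}, and a mollified kernel is used in \cite{amperean}. The functional $\int(e^{i\alpha\theta_\gamma}-1)\dd z$, on which we work, appears in the study of magnetic impurities \cite{DFO}. What seems to be new is the observation that the complex power regularises the kernel and, at the same time, produces this functional.

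Section \ref{sec:def} sets the notation and states the key estimate. Section \ref{sec:prelim} contains two standard lemmas. The estimate is proved in Section \ref{sec:L1}, and Theorem \ref{th:main} is deduced in Section \ref{sec:as}. The last two sections are not needed for it. Section \ref{sec:tails} recovers the tail statement from which Theorem \ref{th:main} is derived in \cite{LAWA}, and Section \ref{sec:further} shows that the results hold at all times simultaneously.

\section{Definitions and main results}\label{sec:def}

\subsection{The winding measure and its Fourier transform}
We identify $\R^2$ with $\mathbb{C}$, and $\mathrm{d}z$ always denotes the Lebesgue measure of the plane. The statements are invariant under translation, so we assume that $B_0=0$. A given point $z\neq0$ is almost surely not visited by $B$. By Fubini's theorem, the range of $B$ is thus almost surely negligible.

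For $t\in[0,1]$, let $\theta_t(z)$ be the winding number around $z$ of the loop formed by $B_{|[0,t]}$ and the segment from $B_t$ to $0$. We set $\theta_t=0$ on the loop itself. This function vanishes outside the convex hull of the path. Define
\[
\A_t=\frac12\int_0^t(X\dd Y-Y\dd X)=\int_0^tX\dd Y-\frac12X_tY_t,
\]
and, for $\alpha\in\R$,
\[
\psi_t(\alpha)=\int_{\mathbb{C}}\big(e^{i\alpha\theta_t(z)}-1\big)\dd z,\qquad
r_t(\alpha)=\psi_t(\alpha)-i\alpha\A_t+\frac{t|\alpha|}{2}.
\]
We drop the index $t$ when $t=1$. The exponential formula for Poisson processes \cite[Section 3.2]{kingman} reads
\begin{equation}\label{eq:campbell}
\E'\big[e^{iuS_K}\big]=e^{K\psi(u/K)}=\exp\Big(iu\A-\frac{|u|}{2}+Kr(u/K)\Big).
\end{equation}
Our task is therefore to show that $r(\alpha)$ is small compared with $\alpha$.

\begin{proposition}\label{prop:key}
Let $R>0$ and $\tau=1\wedge\inf\{t:|B_t|=R\}$. There is a constant $C$, depending only on $R$, such that for all $\alpha\in(0,1]$,
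\[
\E|r_\tau(\alpha)|\leq C\alpha^{4/3}.
\]
\end{proposition}

The \emph{winding measure} $\mu$ is the image of the Lebesgue measure by $\theta$, restricted to $\mathbb{Z}\setminus\{0\}$. It has finite mass $Z$, and $\psi(\alpha)=\int(e^{i\alpha x}-1)\,\mu(\mathrm{d}x)$. Its tails are denoted by
\[
D_N^+=\mu([N,\infty)),\qquad D_N^-=\mu((-\infty,-N]).
\]
In the terminology of \cite{LAWA}, $\mu$ lies in the \emph{strong attraction domain} of a Cauchy law if $D_N^\pm=\frac{\sigma}{\pi N}+o(N^{-1-\delta})$ for some $\sigma\geq0$ and $\delta>0$. Its \emph{position parameter} is $Z$ times the position of the limit law of the empirical means of an i.i.d.\ sequence with law $\mu/Z$. Proposition \ref{prop:key} also yields the following result, which is Theorem 1.1 of \cite{LAWA} together with the resulting formula for the L\'evy area.

\begin{theorem}[Sauzedde]\label{th:tails}
Almost surely, $D_N^\pm=\frac1{2\pi N}+O(N^{-10/9})$. Thus $\mu$ lies in the strong attraction domain of a Cauchy law. Its position parameter is $\A$, and
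\begin{equation}\label{eq:pv}
\A=\lim_{k\to\infty}\int_{\mathbb{C}}(\theta(z))_k\dd z,\qquad\text{where }(x)_k=\max(-k,\min(x,k)).
\end{equation}
\end{theorem}

\subsection{Outline of the proof}
The winding around $z$ is essentially the imaginary part of $\frac1{2\pi}\int\mathrm{d}B_t/(B_t-z)$. One would like to integrate this expression in $z$ and exchange the two integrals. The stochastic Fubini theorem does not apply, because $|B_t-z|^{-2}$ just fails to be locally integrable in $z$.

We therefore replace the logarithm of $B_t-z$ by its power of exponent $\lambda=\frac{\alpha}{2\pi}>0$. The kernel now has modulus of order $|B_t-z|^{\lambda-1}$, and the exchange is allowed. Moreover, each turn around $z$ multiplies the power by $e^{i\alpha}$, so that its integral in $z$ gives $\psi(\alpha)$, up to an explicit contribution of the chord. To control the errors, we only need to know that the normalised power is close to $1$. This is automatic for a martingale which starts near $1$ and stays in the unit disc.

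\section{Two standard lemmas}\label{sec:prelim}

In this section and the next, $R$ is fixed, $U$ is the open disc of radius $R$ centred at $0$, and $\|\cdot\|_p$ is the norm of $L^p(U)$. The letter $C$ denotes deterministic constants which depend only on $R$. We write $\Log$ for the principal logarithm.

\begin{lemma}\label{le:disc}
For $|w|\leq R$,
\[
\int_U\frac{\mathrm{d}z}{w-z}=\pi\overline{w},\qquad\int_U\Log\Big(1-\frac wz\Big)\dd z=\frac\pi2|w|^2.
\]
\end{lemma}

\begin{proof}
We average over the circle $|z|=s$. If $s>|w|$, both averages vanish, as one sees by expanding in powers of $1/z$. If $s<|w|$, the first average is $1/w$. In the second one, the imaginary part is odd under the reflection in the line $\R w$, and the real part is $\log(|w|/s)+\log|1-z/w|$, so the average is $\log(|w|/s)$. It remains to integrate against $2\pi s\dd s$ over $(0,|w|)$.
\end{proof}

The second lemma is a special case of the stochastic Fubini theorem \cite[Chapter IV, Theorem 65]{protter}, applied to real and imaginary parts.

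\begin{lemma}\label{le:fubini}
Let $h_t(z)$ be complex-valued and jointly measurable for the predictable $\sigma$-field and the Borel $\sigma$-field of $U$. Assume that $\int_U|h_t(z)|^2\dd z$ is bounded by a deterministic constant. Then, for a jointly measurable version of the inner integral on the left, almost surely,
\[
\int_U\Big(\int_0^1h_t(z)\dd B_t\Big)\dd z=\int_0^1\Big(\int_Uh_t(z)\dd z\Big)\dd B_t.
\]
\end{lemma}

\section{Asymptotics in $L^1$}\label{sec:L1}

We now prove Proposition \ref{prop:key}. Fix $\alpha\in(0,1]$ and set $\lambda=\frac{\alpha}{2\pi}$.

\subsection{A bounded martingale}
For $z\in U\setminus\{0\}$, let $\Theta_t(z)$ be the angle swept by $B-z$ between the times $0$ and $t$, and set
\[
V_t(z)=\log\frac{|B_t-z|}{2R}+i\Theta_t(z),\qquad M_t(z)=e^{\lambda V_t(z)}.
\]
If the path hits $z$, we set $M_t(z)=0$ from the hitting time on. Then $M$ is continuous in $t$, adapted, and jointly measurable.

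For a given $z$, the process $M(z)$ is almost surely, locally in time, a constant multiple of a branch of $(B-z)^\lambda$. This function is holomorphic, so It\^o's formula has no second order term:
\begin{equation}\label{eq:ito}
M_t(z)-M_0(z)=\lambda\int_0^t\frac{M_s(z)}{B_s-z}\dd B_s.
\end{equation}
For $t\leq\tau$ we have $|B_t-z|\leq2R$, and hence $|M_t(z)|\leq1$. Thus $M_{t\wedge\tau}(z)$ is a martingale with values in the closed unit disc, started at the real number $(|z|/2R)^\lambda$. It follows that
\begin{equation}\label{eq:onepoint}
\E|1-M_{t\wedge\tau}(z)|^2\leq2-2\Re\E[M_{t\wedge\tau}(z)]=2\big(1-M_0(z)\big)\leq2\lambda\log\frac{2R}{|z|}.
\end{equation}
Since $|1-M_{t\wedge\tau}|\leq2$, integrating over $U$ gives $\E\|1-M_{t\wedge\tau}\|_3^3\leq C\lambda$. By Jensen's inequality,
\begin{equation}\label{eq:close}
\E\|1-M_{t\wedge\tau}\|_3^2\leq C\lambda^{2/3}\qquad\text{for all }t\in[0,1].
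\end{equation}

\subsection{Integration over the disc}
For $t\leq\tau$,
\[
\int_U\Big|\frac{M_t(z)}{B_t-z}\Big|^2\dd z\leq(2R)^{-2\lambda}\int_{|y|<2R}|y|^{2\lambda-2}\dd y=\frac\pi\lambda.
\]
By Lemma \ref{le:fubini}, we may integrate \eqref{eq:ito}, taken at time $\tau$, with respect to $z$. By Lemma \ref{le:disc}, the resulting integrand is
\[
\int_U\frac{M_t(z)}{B_t-z}\dd z=\pi\overline{B_t}+G_t,\qquad\text{with}\quad G_t=\int_U\frac{M_t(z)-1}{B_t-z}\dd z.
\]
Since $\int_0^\tau\overline{B_t}\dd B_t=\frac12|B_\tau|^2-\tau+2i\A_\tau$ and $2\pi\lambda=\alpha$, we obtain
\begin{equation}\label{eq:first}
\int_U(M_\tau-M_0)\dd z=\frac{\pi\lambda}{2}|B_\tau|^2+i\alpha\A_\tau-\frac{\alpha\tau}{2}+\lambda\int_0^\tau G_t\dd B_t.
\end{equation}
The function $z\mapsto1/(B_t-z)$ is bounded in $L^{3/2}(U)$ uniformly in $t\leq\tau$, so H\"older's inequality gives $|G_t|\leq C\|1-M_t\|_3$. By It\^o's isometry and \eqref{eq:close},
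\begin{equation}\label{eq:G}
\E\Big|\int_0^\tau G_t\dd B_t\Big|^2=2\,\E\int_0^\tau|G_t|^2\dd t\leq C\lambda^{2/3}.
\end{equation}

\subsection{Closing the loop}
We now evaluate the left-hand side of \eqref{eq:first} pathwise. Let $z\in U$ lie outside the loop at time $\tau$. The increment of a continuous logarithm of $w-z$, as $w$ runs along the chord from $0$ to $B_\tau$, is $\ell=\Log(1-B_\tau/z)$. Its increment along the Brownian path is $V_\tau-V_0$. The difference of the two is $2\pi i\theta_\tau$. Therefore
\[
M_\tau=\zeta e^{\lambda L},\qquad\text{where}\quad\zeta=e^{i\alpha\theta_\tau},\quad L=V_0+\ell.
\]
We have $V_0=\log(|z|/2R)\leq0$, $\Re L=\log(|B_\tau-z|/2R)\leq0$ and $|\Im L|\leq\pi$. In particular, $\|V_0\|_2$ and $\|L\|_2$ are at most $C$.

Set $q(w)=e^w-1-w$. Expanding $M_\tau=\zeta e^{\lambda L}$ and $M_0=e^{\lambda V_0}$ gives
\[
M_\tau-M_0-(\zeta-1)-\lambda\ell=\lambda L(\zeta-1)+\zeta q(\lambda L)-q(\lambda V_0).
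\]
For $\Re w\leq0$ we have $|e^w-1|\leq|w|$ and $|q(w)|\leq|w|^2$. The first bound gives $|\zeta-1|\leq|1-M_\tau|+\lambda|L|$. Hence
\[
\big|M_\tau-M_0-(\zeta-1)-\lambda\ell\big|\leq\lambda|L|\,|1-M_\tau|+2\lambda^2\big(|L|^2+V_0^2\big).
\]
We integrate over $U$. The integral of $\zeta-1$ is $\psi_\tau(\alpha)$, because $\theta_\tau$ vanishes outside $U$, and that of $\ell$ is given by Lemma \ref{le:disc}. With H\"older's inequality, we find
\begin{equation}\label{eq:second}
\Big|\int_U(M_\tau-M_0)\dd z-\psi_\tau(\alpha)-\frac{\pi\lambda}{2}|B_\tau|^2\Big|\leq C\lambda\|1-M_\tau\|_3+C\lambda^2.
\end{equation}
When \eqref{eq:first} is inserted in \eqref{eq:second}, the terms in $|B_\tau|^2$ cancel and leave
\begin{equation}\label{eq:pathwise}
|r_\tau(\alpha)|\leq\lambda\Big|\int_0^\tau G_t\dd B_t\Big|+C\lambda\|1-M_\tau\|_3+C\lambda^2.
\end{equation}
By \eqref{eq:G} and \eqref{eq:close}, the right-hand side has expectation at most $C\lambda^{4/3}$. This proves Proposition \ref{prop:key}. \qed

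\section{From $L^1$ to almost sure convergence}\label{sec:as}

No maximal inequality in $\alpha$ is needed, because convergence in distribution only involves averages of characteristic functions.

\begin{corollary}\label{coro:J}
Almost surely,
\[
J=\int_\R\frac{|r(\alpha)|}{|\alpha|^{9/4}}\dd\alpha<\infty.
\]
\end{corollary}

\begin{proof}
Since $\frac43-\frac94>-1$, Proposition \ref{prop:key} shows that $\int_0^1|r_\tau(\alpha)|\alpha^{-9/4}\dd\alpha$ has finite expectation. It is thus almost surely finite for all integers $R$, and $\tau=1$ as soon as $R>\max|B|$. For $\alpha\geq1$ we have $r(\alpha)=O(\alpha)$, because $\psi$ is bounded. Finally, $r(-\alpha)=\overline{r(\alpha)}$.
\end{proof}

We now fix a path for which $J<\infty$. For a Schwartz function $g$, set $[g]=\sup_u|u|^{9/4}|g(u)|$. The change of variables $u=K\alpha$ shows that for all $K>0$,
\begin{equation}\label{eq:test}
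\int_\R|g(u)|\,K|r(u/K)|\dd u\leq[g]\,J\,K^{-1/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
The exponential is $1$-Lipschitz on the half-plane $\Re w\leq0$, and $\Re\psi\leq0$. So \eqref{eq:campbell} gives
\[
\big|\E'[e^{iuS_K}]-e^{iu\A-|u|/2}\big|\leq K|r(u/K)|.
\]
Let $f\in C_c^\infty(\R)$, and write $f(x)=\int g(u)e^{iux}\dd u$ with $g$ a Schwartz function. By Fubini's theorem and \eqref{eq:test},
\[
\Big|\E'[f(S_K)]-\int f\dd C(\A,\tfrac12)\Big|\leq[g]\,J\,K^{-1/4}\underset{K\to\infty}{\longrightarrow}0.
\]
This holds for every such $f$, and $C(\A,\frac12)$ is a probability measure. Hence the law of $S_K$ converges weakly to it.
\end{proof}

\section{Tails and position parameter}\label{sec:tails}

We prove Theorem \ref{th:tails} for any path such that $J<\infty$. The argument is deterministic.

\subsection{The tails}
We compare $\mu$ with the measure $m(\mathrm{d}x)=\frac{\mathrm{d}x}{2\pi x^2}$, which satisfies $\int(\cos\alpha x-1)\,m(\mathrm{d}x)=-|\alpha|/2$, by a standard smoothing argument. Let $f(x)=\int g(\alpha)e^{i\alpha x}\dd\alpha$ be smooth, with compact support in $\R\setminus\{0\}$. From $f(0)=f'(0)=0$ we get $\int g=\int\alpha g=0$. By Fubini's theorem and the symmetry of $m$,
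\[
\int f\dd\mu=\int g(\alpha)\psi(\alpha)\dd\alpha,\qquad\int f\dd m=-\frac12\int g(\alpha)|\alpha|\dd\alpha.
\]
The difference is $\int gr$, so that
\begin{equation}\label{eq:compare}
\Big|\int f\dd\mu-\int f\dd m\Big|\leq[g]\,J.
\end{equation}

Fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<a<b$ and $h>0$, take $f(x)=\chi(\frac{x-a}{h})-\chi(\frac{x-b}{h})$. An integration by parts gives
\[
|\alpha g(\alpha)|\leq\frac1\pi\Big|\int\chi'(y)e^{-ih\alpha y}\dd y\Big|\leq c\,|h\alpha|^{-5/4},
\]
where $c$ depends only on $\chi$. Thus $[g]\leq ch^{-5/4}$. We let $b\to\infty$ in \eqref{eq:compare}, and choose first $a=N$ and then $a=N-h$. For $0<h<N$, this yields
\[
\frac{1}{2\pi(N+h)}-cJh^{-5/4}\leq D_N^+\leq\frac{1}{2\pi(N-h)}+cJh^{-5/4}.
\]
The choice $h=\frac12N^{8/9}$ gives $D_N^+=\frac1{2\pi N}+O(N^{-10/9})$. Using $f(-x)$ in place of $f(x)$ gives the same estimate for $D_N^-$. In particular, $Z>0$.

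\subsection{The position parameter}
The mean of $n$ independent variables with law $\mu/Z$ has characteristic function $(1+\psi(u/n)/Z)^n$. Set $w=(iu\A-|u|/2)/Z$. We use the bound $|x^n-y^n|\leq n|x-y|$, valid in the closed unit disc, with $x=1+\psi(u/n)/Z$ and $y=e^{w/n}$:
\[
\Big|\Big(1+\frac{\psi(u/n)}{Z}\Big)^n-e^w\Big|\leq\frac{n|r(u/n)|}{Z}+\frac{|w|^2}{n}.
\]
As in the proof of Theorem \ref{th:main}, it follows from \eqref{eq:test} that these means converge in distribution to $C(\frac{\A}{Z},\frac1{2Z})$. So the position parameter of $\mu$ is $\A$.

It remains to prove \eqref{eq:pv}. By the tail estimate, the function $\Delta(x)=\mu((x,\infty))-\mu((-\infty,-x))$ is integrable on $(0,\infty)$. Call $p$ its integral. For $\alpha,k>0$, Fubini's theorem gives
\[
\int(x)_k\,\mu(\mathrm{d}x)=\int_0^k\Delta(x)\dd x,\qquad
\int\frac{\sin(\alpha(x)_k)}{\alpha}\,\mu(\mathrm{d}x)=\int_0^k\cos(\alpha x)\Delta(x)\dd x.
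\]
By the first identity, the limit in \eqref{eq:pv} exists and equals $p$. In the second one, we let $k\to\infty$ and then $\alpha\to0$. By dominated convergence, $\Im\psi(\alpha)/\alpha\to p$, that is, $\Im r(\alpha)/\alpha\to p-\A$. Since $J$ is finite, $p=\A$. This completes the proof of Theorem \ref{th:tails}. \qed

\section{Further remarks}\label{sec:further}

Since the error terms are controlled by martingales, a single null set serves for all times.

\begin{proposition}
Almost surely, for all $t\in(0,1]$, the law of $\frac1K\sum_{z\in\mathcal{P}(K)}\theta_t(z)$ converges weakly to $C(\A_t,\frac t2)$, and $\int(\theta_t(z))_k\dd z$ converges to $\A_t$.
\end{proposition}

\begin{proof}
The identity \eqref{eq:first} holds with $t\wedge\tau$ in place of $\tau$. Both sides are continuous in $t$, so it holds almost surely for all $t$. The bound \eqref{eq:second} is pathwise. Hence \eqref{eq:pathwise} holds almost surely with every $t\leq\tau$ in place of $\tau$. By Doob's $L^2$ inequality, we may insert a supremum over time under the expectations in \eqref{eq:onepoint} and \eqref{eq:G}, at the cost of a factor $4$. As $r_t(\alpha)$ is continuous in $t$ by dominated convergence, its supremum is measurable, and we obtain
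\[
\E\Big[\sup_{t\leq\tau}|r_t(\alpha)|\Big]\leq C\alpha^{4/3}.
\]
As in Corollary \ref{coro:J}, almost surely, $\int|r_t(\alpha)|\,|\alpha|^{-9/4}\dd\alpha$ is then finite for all $t$. The remaining arguments of Sections \ref{sec:as} and \ref{sec:tails} are deterministic, and they apply with $t|\alpha|/2$ and $tm$ in place of $|\alpha|/2$ and $m$.
\end{proof}

The exponents above were chosen for convenience. Besides Theorems \ref{th:main} and \ref{th:tails}, it is shown in \cite{LAWA} that the error in the tail estimate is $O(N^{-3/2+\varepsilon})$ for every $\varepsilon>0$, almost surely and in every $L^p$ with $p<\infty$. Neither theorem requires this refinement, and we do not recover it here.

\begin{thebibliography}{99}

\bibitem{DFO}
J.~Desbois, C.~Furtlehner and S.~Ouvry.
Random magnetic impurities and the Landau problem.
\emph{Nuclear Phys. B} 453 (1995), 759--776.

\bibitem{kingman}
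J.~F.~C. Kingman.
\emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{protter}
P.~Protter.
\emph{Stochastic Integration and Differential Equations}, second edition. Springer, 2004.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem{LAWA}
I.~Sauzedde.
L\'evy area without approximation. arXiv:2101.03992, 2021.

\bibitem{BWE}
I.~Sauzedde.
Planar Brownian motion winds evenly along its trajectory. arXiv:2102.12372, 2021.

\bibitem{green}
I.~Sauzedde.
Brownian windings, stochastic Green's formula and inhomogeneous magnetic impurities. arXiv:2301.00551, 2023.

\bibitem{amperean}
I.~Sauzedde.
Renormalised Amperean area of Brownian motions and Symanzik representation of the 2D abelian Yang--Mills--Higgs field. arXiv:2412.16781, 2024.

\bibitem{spitzer}
F.~Spitzer.
Some theorems concerning 2-dimensional Brownian motion.
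\emph{Trans. Amer. Math. Soc.} 87 (1958), 187--197.

\bibitem{werner94}
W.~Werner.
Sur les points autour desquels le mouvement brownien plan tourne beaucoup.
\emph{Probab. Theory Related Fields} 99 (1994), 111--144.

\bibitem{werner95}
W.~Werner.
Formule de Green, lacet brownien plan et aire de L\'evy.
\emph{Stochastic Process. Appl.} 57 (1995), 225--245.

\bibitem{yor77}
M.~Yor.
Formule de Cauchy relative \`a certains lacets browniens.
\emph{Bull. Soc. Math. France} 105 (1977), 3--31.

\bibitem{yor80}
M.~Yor.
Loi de l'indice du lacet brownien, et distribution de Hartman--Watson.
\emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 71--95.

\end{thebibliography}

\end{document}
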